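\documentclass[fleqn,a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}

\DeclareMathOperator{\Res}{Res}
\def\tb{t_{\bullet}}
\def\tw{t_{\circ}}
\def\Eb{E_{\bullet}}
\def\Ew{E_{\circ}}
\def\rb{\rho_{\bullet}}
\def\rw{\rho_{\circ}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}

\title{A short derivation of the two-point function of bicolored planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Fusy and Guitter for the distance-dependent two-point function of vertex-bicolored planar maps, with arbitrary weights for faces of bounded degree and one weight for each vertex color. The proof solves the recursive equations for labelled mobiles directly. One residue computation shows that the recurrence coefficients of an explicit family of orthogonal polynomials satisfy these equations, and Cramer's rule then produces the determinants of fixed size. The only result on maps that we use is the bijection with mobiles.
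\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{distance-dependent two-point function} of a family of planar maps counts the maps having a marked vertex and a marked edge at a given distance. Codings by trees, in particular by the mobiles of \cite{BDG04}, turn its computation into an infinite system of non-linear equations indexed by the distance. For bipartite maps with bounded face degrees, a solution of this system was guessed in \cite{GEOD}, as a ratio of determinants whose size does not grow with the distance. Bouttier and Guitter \cite{BG12} proved it by identifying the unknowns with the coefficients of a continued fraction, and the associated Hankel determinants with group characters; see also \cite{Bou19}.

Fusy and Guitter \cite{FG} extended the formula to \emph{vertex-bicolored} maps, in which black and white vertices have different weights $\tb$ and $\tw$. They obtain the continued fraction from a slice decomposition of maps with a boundary, and its moments from conserved quantities, which require a second decomposition. They then reduce two families of Hankel determinants by two reflection arguments, and evaluate them by means of the symplectic character formula and a new deformation of it. Their more direct derivations are limited to quadrangulations and hexangulations. More recently, Berg\`ere, Eynard, Guitter and Oukassi \cite{BEGO} solved the mobile equations of face-bicolored maps, with a single vertex weight, using Baker--Akhiezer functions on a spectral curve.

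The aim of this paper is to prove the general formula of \cite{FG} with none of these tools. We write down a series which satisfies a quadratic equation, and we consider the orthogonal polynomials whose moments are its coefficients. The main observation (Lemma~\ref{lem:main}) is that multiplying the quadratic equation by two consecutive orthogonal polynomials and taking the residue gives exactly the mobile equations. The determinants then come from evaluating one polynomial identity at finitely many points.

Several ingredients are borrowed. That the unknowns should be recurrence coefficients of orthogonal polynomials, and what the moments should be, is the lesson of \cite{BG12,FG}. Our Lemma~\ref{lem:quad} is a two-color form of the classical solution of Tutte's equation \cite{BIPZ,BC94,BG12}. As in \cite{BEGO}, we construct a solution and conclude by uniqueness. The pairing used in Lemma~\ref{lem:main} is the one behind Freud's equations \cite{Mag}, with a quadratic equation in place of an integration by parts; orthogonal polynomials attached to quadratic equations are studied in general in \cite{Mar}. The last step is Christoffel's argument \cite[Section~2.5]{Sze}. What we have not found in the literature is the direct passage from Tutte's equation to the mobile equations, which is what makes the proof short.

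The plan is the following. Section~\ref{sec:mobiles} relates the two-point function to mobiles (Section~\ref{sec:link}) and derives the equations to be solved (Section~\ref{sec:rec}). Section~\ref{sec:resolvents} introduces paths with periodic weights (Section~\ref{sec:periodic}) and establishes the quadratic equation (Section~\ref{sec:quad}). In Section~\ref{sec:OP}, we define the orthogonal polynomials (Section~\ref{sec:families}), show that they solve the equations (Section~\ref{sec:solution}) and extract the determinants (Section~\ref{sec:det}). The theorem is stated in Section~\ref{sec:final}, and Section~\ref{sec:conclusion} explains how the continued fraction of \cite{FG} follows as a by-product.

\section{Mobiles and recursive equations}
\label{sec:mobiles}

\subsection{Link with the two-point function}
\label{sec:link}

Fix $p\geq 1$. We consider planar maps with black and white vertices, in which every edge joins the two colors and every face has degree at most $2p+2$. A black vertex has weight $\tb$, a white vertex $\tw$, and a face of degree $2k$ has weight $g_k$, for $1\leq k\leq p+1$. These weights are indeterminates; numerical face weights are discussed in Section~\ref{sec:final}. For $i\geq 1$, the two-point function $G_i^\bullet$ is the generating function of such maps with a pointed vertex and a root edge going from a black vertex at distance $i$ from the pointed vertex to a white vertex at distance $i-1$. Exchanging the colors defines $G_i^\circ$.

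A \emph{mobile} is a plane tree in which each edge joins an unlabelled vertex to a vertex labelled by a positive integer, with the following rule: if a label $\ell$ is followed by a label $\ell'$ clockwise around an unlabelled vertex, then $\ell'\geq\ell-1$. We use the bijection of \cite[Section~2]{BDG04}:
\begin{quote}
Pointed bipartite planar maps with at least one edge correspond bijectively to mobiles with at least one edge and minimal label $1$. Faces of degree $2k$ become unlabelled vertices of degree $k$. For $i\geq 1$, vertices at distance $i$ from the pointed vertex become vertices labelled $i$, and edges between distances $i$ and $i-1$ become corners at vertices labelled $i$.
\end{quote}

Let $B_i$ count the mobiles rooted at a corner labelled $i$, the single vertex labelled $i$ included. An unlabelled vertex of degree $k$ has weight $g_k$. A labelled vertex has weight $\tb$ if its label has the parity of $i$, and $\tw$ otherwise. Define $W_i$ by exchanging $\tb$ and $\tw$, and set $B_0=W_0=0$. Lowering all labels by one shows that the mobiles of $B_i$ with no label $1$ are counted by $B_{i-1}$. After restoring the weight of the pointed vertex, we obtain for $i\geq 0$
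\begin{equation}
\begin{aligned}
G_{2i+1}^\bullet&=\tw(B_{2i+1}-B_{2i}-\tb\delta_{i,0}), &\quad G_{2i+2}^\bullet&=\tb(B_{2i+2}-B_{2i+1}),\\
G_{2i+1}^\circ&=\tb(W_{2i+1}-W_{2i}-\tw\delta_{i,0}), &\quad G_{2i+2}^\circ&=\tw(W_{2i+2}-W_{2i+1}).
\end{aligned}
\label{eq:G}
\end{equation}
The slice generating functions of \cite{FG} are tied to the two-point function by these same relations, so they coincide with our $B_i$ and $W_i$.

\subsection{Recursive equations}
\label{sec:rec}

By the symmetry between the colors, it suffices to treat the case where even labels are black. We therefore set
\begin{equation*}
(R_n,t_n)=(B_n,\tb)\ \text{ for $n$ even},\qquad (R_n,t_n)=(W_n,\tw)\ \text{ for $n$ odd}.
\end{equation*}
All paths below have steps $\pm1$. Let $Z_{n,m}(j)$ count the paths of length $j$ from height $n$ to height $m$ which stay non-negative, with a weight $R_\ell$ for each descent $\ell\to\ell-1$. A closed path takes the steps $\ell\to\ell-1$ and $\ell-1\to\ell$ equally often, so reversing it preserves its weight. Reversing and then erasing the final ascent shows that
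\begin{equation}
\begin{gathered}
\text{the closed paths of length $j+1$ from $n$ that begin with a descent}\\
\text{have total weight } Z_{n,n-1}(j).
\end{gathered}
\label{eq:reverse}
\end{equation}

Take a mobile counted by $R_n$, other than the single vertex, and delete the unlabelled vertex which follows the root corner. If this vertex has degree $k$, we are left with $k$ arbitrary rooted mobiles. Their root labels $\ell_1=n,\ell_2,\dots,\ell_k$, read clockwise, are subject only to the cyclic condition $\ell_{j+1}\geq\ell_j-1$. Such sequences are precisely the lists of starting heights of the descents in the non-negative closed paths of length $2k$ from $n$ that begin with a descent. By \eqref{eq:reverse},
\begin{equation}
R_n=t_n+\sum_{k=1}^{p+1}g_k\,Z_{n,n-1}(2k-1),\qquad n\geq 1.
\label{eq:rec}
\end{equation}
This is the system of \cite{BDG04,FG}. We work in the ring
\begin{equation*}
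\cA=\mathbb{Q}(\sqrt{\tb},\sqrt{\tw})[[g_1,\dots,g_{p+1}]],
\end{equation*}
and ``modulo $g$'' means that all the $g_k$ are set to $0$. An element of $\cA$ is invertible exactly when it is non-zero modulo $g$. By induction on the total degree in the $g_k$, \emph{the system \eqref{eq:rec} has only one solution in $\cA$}.

\section{Expressions for the resolvents}
\label{sec:resolvents}

From now on we use Laurent series in $1/z$ with coefficients in $\cA$. For such a series $f$, we write $f_+$ for its polynomial part, $f_-=f-f_+$, and $\Res f$ for its coefficient of $z^{-1}$. The face weights are collected in the odd polynomial
\begin{equation*}
U=z-\sum_{k=1}^{p+1}g_k\,z^{2k-1}.
\end{equation*}

\subsection{Paths with periodic weights}
\label{sec:periodic}

For $n\in\ZZ$, let $r_n=B$ if $n$ is even and $r_n=W$ if $n$ is odd. Let $\ZZ_{n,m}(j)$ count the paths of length $j$ from $n$ to $m$, with no constraint on the heights and with a weight $r_\ell$ for each descent $\ell\to\ell-1$. As in \cite{FG}, $B$ and $W$ are defined as the unique solution in $\cA$ of
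\begin{equation}
B=\tb+\sum_{k=1}^{p+1}g_k\,\ZZ_{0,-1}(2k-1),\qquad W=\tw+\sum_{k=1}^{p+1}g_k\,\ZZ_{1,0}(2k-1).
\label{eq:BW}
\end{equation}
Their coefficients are polynomials in $\tb,\tw$ which vanish at $\tb=\tw=0$. Modulo $g$ we have $B=\tb$ and $W=\tw$, so $\sqrt{B}$ and $\sqrt{W}$ are invertible elements of $\cA$.

Let $\Eb$ count the paths from $0$ stopped at their first visit to $-1$, and $\Ew$ the paths from $1$ stopped at their first visit to $0$, with an extra weight $1/z$ per step. These series are odd in $z$. Decomposing according to the first step gives
\begin{equation}
z\Eb=B+\Eb\Ew,\qquad z\Ew=W+\Eb\Ew,\qquad\text{hence}\quad \Eb-\Ew=\frac{B-W}{z}.
\label{eq:E}
\end{equation}
The reversal argument \eqref{eq:reverse} applies to these paths as well. It gives $\ZZ_{n,n}(j+1)=\ZZ_{n+1,n}(j)+\ZZ_{n,n-1}(j)$, which equals $\ZZ_{1,0}(j)+\ZZ_{0,-1}(j)$ for either parity of $n$. So the odd series
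\begin{equation*}
\Gamma=\sum_{j\geq0}\ZZ_{n,n}(j)\,z^{-j-1}
\end{equation*}
does not depend on $n$, and it is symmetric in $B$ and $W$. Cutting a path at its first visit to its final height, we find $\sum_j\ZZ_{0,-1}(j)z^{-j-1}=\Eb\Gamma$ and $\sum_j\ZZ_{1,0}(j)z^{-j-1}=\Ew\Gamma$. The relation for $\ZZ_{n,n}(j+1)$ and the equations \eqref{eq:BW} thus become
\begin{equation}
1/\Gamma=z-\Eb-\Ew,\qquad \Res(U\Gamma\Eb)=\tb,\qquad \Res(U\Gamma\Ew)=\tw.
\label{eq:Gamma}
\end{equation}

\subsection{A quadratic equation}
\label{sec:quad}

Define the polynomial
\begin{equation}
M=(U\Gamma)_+=1-\sum_{k=1}^{p+1}g_k\sum_{q=0}^{k-1}\ZZ_{0,0}(2k-2q-2)\,z^{2q}.
\label{eq:M}
\end{equation}
It is even, it has degree $2p$ and leading coefficient $-g_{p+1}$, and it equals $1$ modulo $g$. The two \emph{resolvents} are the series
\begin{equation*}
\rb=(M\Eb)_-,\qquad \rw=(M\Ew)_- .
\end{equation*}

\begin{lem}
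\label{lem:quad}
We have $\Res\rb=\tb$, $\Res\rw=\tw$ and $\rb-\rw=(\tb-\tw)/z$. Moreover, $\rb(U-\rw)$ is a polynomial in $z$.
\end{lem}

\begin{proof}
Since $U\Gamma$ is even, $M=U\Gamma+O(z^{-2})$. Multiplying by $\Eb$ or $\Ew$, which are $O(z^{-1})$, and using \eqref{eq:Gamma}, we get the two residues. By \eqref{eq:E}, $\rb-\rw=\big(M(B-W)/z\big)_-$ is a constant multiple of $1/z$, and the residues determine the constant.

Multiplying by $1/\Gamma$ instead gives $U=M(z-\Eb-\Ew)+O(z^{-1})$. Put $N=(M\Eb)_+$. Taking polynomial parts, $U=zM-N-(M\Ew)_+$, so that
\begin{equation*}
\rb=M\Eb-N,\qquad U-\rw=M(z-\Ew)-N .
\end{equation*}
By \eqref{eq:E}, the product of these two series is
\begin{equation*}
BM^2-MN\Big(z+\frac{B-W}{z}\Big)+N^2 .
\end{equation*}
This is a polynomial, because $N$ is odd and hence divisible by $z$.
\end{proof}

\section{Computation via orthogonal polynomials}
\label{sec:OP}

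\subsection{Two families of polynomials}
\label{sec:families}

On polynomials $f\in\cA[z]$, consider the two linear forms
\begin{equation*}
\langle f\rangle_0=\Res(f\Eb),\qquad \langle f\rangle=\Res(f\rb)=\langle Mf\rangle_0 .
\end{equation*}
Both vanish on odd polynomials.

The orthogonal polynomials of the first form are explicit. Define $P_{-1}=0$, $P_0=1$ and
\begin{equation}
zP_n=P_{n+1}+r_nP_{n-1},\qquad n\geq0 .
\label{eq:P}
\end{equation}
Iterating this relation gives the usual path expansion \cite{Vie}
\begin{equation}
z^jP_n=\sum_{m\geq0}\ZZ^+_{n,m}(j)\,P_m,
\label{eq:expansion}
\end{equation}
where $\ZZ^+_{n,m}(j)$ counts those paths of $\ZZ_{n,m}(j)$ which stay non-negative. Erasing the last step of the paths in $\Eb$, we see that $\langle z^j\rangle_0=B\,\ZZ^+_{0,0}(j)$. By \eqref{eq:expansion} with $n=0$ and linearity, $\langle f\rangle_0$ is therefore $B$ times the coefficient of $P_0$ in $f$. Hence $\langle z^jP_n\rangle_0=B\,\ZZ^+_{n,0}(j)$, which vanishes for $j<n$ and equals $r_0r_1\cdots r_n$ for $j=n$. In other words,
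\begin{equation}
\langle P_nP_m\rangle_0=\delta_{n,m}\,r_0r_1\cdots r_n .
\label{eq:norm}
\end{equation}

The two forms agree modulo $g$, so all the Gram determinants $\det\big(\langle P_iP_j\rangle\big)_{0\leq i,j\leq n}$ are invertible in $\cA$. The Gram--Schmidt process then gives unique monic polynomials $\pi_n\in\cA[z]$ of degree $n$ such that
\begin{equation*}
\langle\pi_n\pi_m\rangle=\delta_{n,m}\,h_n ,
\end{equation*}
and each $h_n$ is invertible. By uniqueness, $\pi_n$ has the parity of $n$. Expanding $z\pi_n$ in this basis yields, as usual, $z\pi_0=\pi_1$ and
\begin{equation}
z\pi_n=\pi_{n+1}+\frac{h_n}{h_{n-1}}\,\pi_{n-1},\qquad n\geq1 .
\label{eq:pi}
\end{equation}

\subsection{Solution of the recursive equations}
\label{sec:solution}

\begin{lem}
\label{lem:main}
For all $n\geq1$, we have $R_n=h_n/h_{n-1}$.
\end{lem}

\begin{proof}
Let $\tilde R_n=h_n/h_{n-1}$, and let $\tilde Z$ be defined as $Z$ but with the weights $\tilde R_\ell$. Iterating \eqref{eq:pi} gives $z^j\pi_n=\sum_m\tilde Z_{n,m}(j)\pi_m$, hence
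\begin{equation*}
\langle U\pi_n\pi_{n-1}\rangle=h_{n-1}\Big(\tilde R_n-\sum_{k=1}^{p+1}g_k\,\tilde Z_{n,n-1}(2k-1)\Big).
\end{equation*}
Since \eqref{eq:rec} has only one solution, it suffices to show that the left-hand side is $t_nh_{n-1}$.

Write $\rho_n=\rb$ for $n$ even and $\rho_n=\rw$ for $n$ odd. By Lemma~\ref{lem:quad}, $U\rb$ and $\rb\rw$ differ by a polynomial, so that
\begin{equation}
\langle U\pi_n\pi_{n-1}\rangle=\Res\big(\pi_n\rho_n\cdot\pi_{n-1}\rho_{n-1}\big).
\label{eq:pairing}
\end{equation}
For $j\geq0$, the coefficient of $z^{-j-1}$ in $\pi_n\rb$ is $\langle z^j\pi_n\rangle$, which is $0$ for $j<n$ and $h_n$ for $j=n$. If $n$ is odd, then $z$ divides $\pi_n$, and Lemma~\ref{lem:quad} shows that $\pi_n\rw$ differs from $\pi_n\rb$ by a polynomial. For every $n\geq0$, we therefore have
\begin{equation*}
\pi_n\rho_n=t_nz^{n-1}+O(z^{n-2}),\qquad (\pi_n\rho_n)_-=h_nz^{-n-1}+O(z^{-n-2}).
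\end{equation*}
Now let $n\geq 1$, and split the first factor in \eqref{eq:pairing} into its two parts. The product $(\pi_n\rho_n)_-\cdot\pi_{n-1}\rho_{n-1}$ is $O(z^{-3})$ and has no residue. The polynomial $(\pi_n\rho_n)_+$ has leading term $t_nz^{n-1}$, and it contributes to the residue only through its product with $(\pi_{n-1}\rho_{n-1})_-=h_{n-1}z^{-n}+O(z^{-n-1})$. The residue is thus $t_nh_{n-1}$.
\end{proof}

\subsection{Determinants of fixed size}
\label{sec:det}

If $\deg f<n$, then $\langle fM\pi_n\rangle_0=\langle f\pi_n\rangle=0$. So the expansion of $M\pi_n$ in the basis $(P_m)$ has no term with $m<n$. In view of its degree and parity, it reads
\begin{equation}
M\pi_n=\mu_nP_n+\sum_{j=1}^{p-1}\mu_{n,j}P_{n+2j}-g_{p+1}P_{n+2p}
\label{eq:Christoffel}
\end{equation}
for some $\mu_n,\mu_{n,j}\in\cA$. Pairing with $P_n$ and using \eqref{eq:norm}, we get $h_n=\mu_n\,r_0r_1\cdots r_n$. Thus $\mu_n\neq0$, and $R_n=r_n\,\mu_n/\mu_{n-1}$ by Lemma~\ref{lem:main}.

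Let $\pm z_1,\dots,\pm z_p$ be the roots of $M$ in an algebraic closure of the fraction field of $\cA$. The $z_a^2$ are distinct: the discriminant of $M$, as a polynomial in $z^2$, is already non-zero at $\tb=\tw=0$, where $M$ is the generic polynomial $1-\sum_kg_kz^{2k-2}$. Also, no $z_a^2$ lies in $\cA$, because $M=1$ modulo $g$. In particular $z_a\neq0$. Set
\begin{equation*}
\tau_n=\det_{1\leq a,a'\leq p}P_{n+2a'-2}(z_a).
\end{equation*}
Evaluated at $z_1,\dots,z_p$, the identity \eqref{eq:Christoffel} is a linear relation between the columns of $\tau_n$ and the last column of $\tau_{n+2}$. Substituting it in the first column of $\tau_n$ gives
\begin{equation*}
\mu_n\,\tau_n=(-1)^{p-1}g_{p+1}\,\tau_{n+2}.
\end{equation*}
Since $P_{2j}$ and $P_{2j+1}/z$ are monic of degree $j$ in $z^2$, $\tau_0$ is the Vandermonde determinant of the $z_a^2$, and $\tau_1=z_1\cdots z_p\,\tau_0$. Neither is zero, so by induction no $\tau_n$ is zero. We conclude that
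\begin{equation}
R_n=r_n\,\frac{\tau_{n-1}\,\tau_{n+2}}{\tau_n\,\tau_{n+1}},\qquad n\geq1 .
\label{eq:tau}
\end{equation}

\section{Final result}
\label{sec:final}

It remains to change variables. Put $s=\sqrt{BW}$ and $c=\sqrt{B/W}$, and write
\begin{equation}
z^2=B+W+s\Big(x+\frac1x\Big)=W(1+cx)\Big(1+\frac cx\Big).
\label{eq:zx}
\end{equation}
The equation $M=0$ becomes the \emph{characteristic equation}
\begin{equation}
1=\sum_{k=1}^{p+1}g_k\sum_{q=0}^{k-1}\ZZ_{0,0}(2k-2q-2)\Big(B+W+\sqrt{BW}\Big(x+\frac1x\Big)\Big)^q .
\label{eq:char}
\end{equation}
This is the equation $\sum_kC_kx^k=0$ of \cite{FG}, whose left-hand side is $(B/\tb)M$. Its roots form $p$ pairs $x_a,1/x_a$, where $x_a$ corresponds to $z_a$. As $z_a^2\notin\cA$, no $x_a$ equals $\pm1$, $-c$ or $-1/c$.

With $\zeta_j=x^j-x^{-j}$, we have for $j\geq0$
\begin{equation}
\zeta_1P_{2j}=s^j(\zeta_{j+1}+c\,\zeta_j),\qquad \zeta_1P_{2j+1}=z\,s^j\zeta_{j+1}.
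\label{eq:Pexplicit}
\end{equation}
Indeed, these expressions have the right initial values, and they satisfy \eqref{eq:P} because $B=cs$, $s=cW$ and $\zeta_{j+2}+\zeta_j=(x+1/x)\zeta_{j+1}$. Note that
\begin{equation*}
\zeta_{j+1}+c\,\zeta_j=(1+cx)\Big(\frac{c+x}{1+cx}\,x^j-x^{-j-1}\Big).
\end{equation*}
We accordingly set $\gamma_a=(c+x_a)/(1+cx_a)$ and
\begin{equation}
\begin{split}
D_i&=\det_{1\leq a,a'\leq p}\big(x_a^{i+a'}-x_a^{-(i+a')}\big),\\
\bar D_i&=\det_{1\leq a,a'\leq p}\big(\gamma_a\,x_a^{i+a'-1}-x_a^{-(i+a')}\big),\\
\hat D_i&=\det_{1\leq a,a'\leq p}\big(\gamma_a^{-1}x_a^{i+a'-1}-x_a^{-(i+a')}\big).
\end{split}
\label{eq:D}
\end{equation}

\begin{thm}[Fusy and Guitter \cite{FG}]
Let $B,W$ be given by \eqref{eq:BW}, let $x_1^{\pm1},\dots,x_p^{\pm1}$ be the roots of \eqref{eq:char}, and let $D_i,\bar D_i,\hat D_i$ be given by \eqref{eq:D}. The two-point function of vertex-bicolored planar maps with face degrees at most $2p+2$ is given by \eqref{eq:G}, where for all $i\geq0$
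\begin{equation*}
\begin{aligned}
B_{2i}&=B\,\frac{D_{i-1}\,\bar D_{i+1}}{\bar D_i\,D_i}, &\qquad W_{2i+1}&=W\,\frac{\bar D_i\,D_{i+1}}{D_i\,\bar D_{i+1}},\\
W_{2i}&=W\,\frac{D_{i-1}\,\hat D_{i+1}}{\hat D_i\,D_i}, &\qquad B_{2i+1}&=B\,\frac{\hat D_i\,D_{i+1}}{D_i\,\hat D_{i+1}}.
\end{aligned}
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{eq:Pexplicit}, $\tau_{2i}=\kappa\,s^{pi}\bar D_i$ and $\tau_{2i+1}=\kappa's^{pi}D_i$, where $\kappa$ and $\kappa'$ are non-zero and independent of $i$. These prefactors cancel in \eqref{eq:tau}, which gives the first line. The case $B_0=0$ holds because the first column of $D_{-1}$ vanishes. Exchanging the colors swaps $B$ and $W$, leaves \eqref{eq:char} unchanged, and inverts $c$ and the $\gamma_a$. This gives the second line.
\end{proof}

The face weights may be specialized to any complex numbers with $g_1\neq1$ and $g_{p+1}\neq0$. To see this, let $T_{2i}=\tau_{2i}/\tau_0$ and $T_{2i+1}=\tau_{2i+1}/\tau_1$. These are symmetric polynomials in the $z_a^2$ with coefficients in $\ZZ[B,W]$, hence polynomials in $B$, $W$, the $g_k$ and $1/g_{p+1}$. By \eqref{eq:rec} and \eqref{eq:BW}, the coefficients of $R_n$, $B$ and $W$ as series in $\tb,\tw$ are polynomials in $g_2,\dots,g_{p+1}$ and $1/(1-g_1)$. So the form $R_nT_nT_{n+1}=r_nT_{n-1}T_{n+2}$ of \eqref{eq:tau} can be specialized. The series $T_n$ remain non-zero, since their constant terms are $\pm\big((1-g_1)/g_{p+1}\big)^{\lfloor n/2\rfloor}$. Should some roots then coincide, the ratios in the theorem are to be read as these ratios of symmetric polynomials.

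For $(2p+2)$-angulations, where $g_k=\delta_{k,p+1}$, no roots coincide, since $M=1-z^{2p}$ at $\tb=\tw=0$. For quadrangulations, $M=1-B-W-z^2$, the characteristic equation is $1-2(B+W)=\sqrt{BW}(x+1/x)$, and the theorem gives, with $\gamma=(c+x)/(1+cx)$,
\begin{equation*}
B_{2i}=B\,\frac{(1-x^{2i})(1-\gamma x^{2i+3})}{(1-\gamma x^{2i+1})(1-x^{2i+2})},\qquad
W_{2i+1}=W\,\frac{(1-\gamma x^{2i+1})(1-x^{2i+4})}{(1-x^{2i+2})(1-\gamma x^{2i+3})}.
\end{equation*}
For hexangulations, $M=1-(B^2+4BW+W^2)-(B+W)z^2-z^4$, and the determinants have size $2$.

\section{Conclusion}
\label{sec:conclusion}

The proof never mentions maps with a boundary, but it recovers their enumeration. Write $\rb=\sum_{n\geq0}\Phi_n^\bullet z^{-2n-1}$, and define $\Phi_n^\circ$ likewise from $\rw$. Lemma~\ref{lem:quad} says that $\Phi_0^\bullet=\tb$, $\Phi_0^\circ=\tw$ and, for $n\geq0$,
\begin{equation*}
\Phi_{n+1}^\bullet=\Phi_{n+1}^\circ=\sum_{i+j=n}\Phi_i^\bullet\Phi_j^\circ+\sum_{k=1}^{p+1}g_k\,\Phi_{n+k}^\bullet .
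\end{equation*}
These are Tutte's equations \cite{Tut}, obtained by deleting the root edge, for bicolored maps with an unweighted root face of degree $2n+2$. They have a unique solution, so $\Phi_n^\bullet=\tb F_n^\bullet$, where $F_n^\bullet$ is the generating function of black-rooted maps with a boundary considered in \cite{FG}. The identity $\Phi_n^\bullet=\langle Mz^{2n}\rangle_0$ is then the expression for $F_n^\bullet$ found there through conserved quantities. Lemma~\ref{lem:main} gives $\Phi_n^\bullet=\langle z^{2n}\rangle=\tb Z_{0,0}(2n)$, which is the continued fraction expansion found there through slices.

The formula also has a simple explanation in these terms. The size $p$ of the determinants is half the degree of the polynomial $M$ relating our two linear forms. The factors $\gamma_a$ come from the term $c\,\zeta_j$ in \eqref{eq:Pexplicit}, which is present in the even polynomials only.

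\begin{thebibliography}{99}

\bibitem{BC94}
E.~A. Bender and E.~R. Canfield, \emph{The number of degree-restricted rooted maps on the sphere}, SIAM J. Discrete Math. \textbf{7} (1994), 9--15.

\bibitem{BEGO}
M.~Berg\`ere, B.~Eynard, E.~Guitter and S.~Oukassi, \emph{Counting mobiles by integrable systems}, arXiv:2312.08196.

\bibitem{Bou19}
J.~Bouttier, \emph{Planar maps and random partitions}, habilitation thesis (2019), arXiv:1912.06855.

\bibitem{GEOD}
J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Geodesic distance in planar graphs}, Nucl. Phys. B \textbf{663} (2003), 535--567.

\bibitem{BDG04}
J.~Bouttier, P.~Di Francesco and E.~Guitter, \emph{Planar maps as labeled mobiles}, Electron. J. Combin. \textbf{11} (2004), R69.

\bibitem{BG12}
J.~Bouttier and E.~Guitter, \emph{Planar maps and continued fractions}, Comm. Math. Phys. \textbf{309} (2012), 623--662.

\bibitem{BIPZ}
E.~Br\'ezin, C.~Itzykson, G.~Parisi and J.-B. Zuber, \emph{Planar diagrams}, Comm. Math. Phys. \textbf{59} (1978), 35--51.

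\bibitem{FG}
\'E.~Fusy and E.~Guitter, \emph{The two-point function of bicolored planar maps}, Ann. Inst. Henri Poincar\'e Comb. Phys. Interact. \textbf{2} (2015), 335--412, arXiv:1411.4406.

\bibitem{Mag}
A.~P. Magnus, \emph{Freud's equations for orthogonal polynomials as discrete Painlev\'e equations}, arXiv:math/9611218.

\bibitem{Mar}
P.~Maroni, \emph{An introduction to second degree forms}, Adv. Comput. Math. \textbf{3} (1995), 59--88.

\bibitem{Sze}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

\bibitem{Tut}
W.~T. Tutte, \emph{On the enumeration of planar maps}, Bull. Amer. Math. Soc. \textbf{74} (1968), 64--74.

\bibitem{Vie}
X.~G. Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal, 1984.

\end{thebibliography}

\end{document}
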